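\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\emax}{\textsf{MinEMax}}
\newcommand{\trunc}{\textsf{TruncatedTwoStage}}
\newcommand{\ce}{\mathsf{cost}_{\mathsf{EMax}}}
\newcommand{\ct}{\mathsf{cost}_{\mathsf{Trunc}}}

\title{Paying Less for the Expected Worst:\\
Sharper Bounds for Two-Stage Covering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emax{} model of Hershkowitz, Ravi and Singla, $m$ scenarios occur
independently and a two-stage solution pays for the costliest one that occurs.
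They reduced the model to a truncated surrogate at a loss of $\ee/(\ee-1)$, and
derived approximation algorithms from this reduction. We lower the loss to
$1+\eps$ whenever scenarios can be copied and rescaled. We also improve each of
their four linear covering applications by more than the factor saved. For
minimum spanning tree we replace $O(\log n+\log m)$ by $\ln m+2$, which is
independent of the size of the graph and has the optimal leading constant. For
facility location we replace $12.66$ by $3.25$, and we prove that a factor of
$3+\delta$ is NP-hard for some $\delta>0$. For Steiner tree we replace $47.46$ by
$7.91$, and for minimum cut we replace $6.33$ by $1.92$. All the algorithms are
deterministic and apply to the stochastic and demand-robust models as well.
\end{abstract}

\section{Introduction}

Suppose a network operator has a list of demand patterns that may arise next
year, each with its own probability. It can install permanent links today. It can
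also lease capacity later, and move that capacity from one pattern to the next.
The lease has to be large enough for the worst pattern that actually arises, so
the operator pays an installation cost plus an expected maximum. Hershkowitz,
Ravi and Singla~\cite{HRS} formalized this as the \emax{} model and showed that it
contains both stochastic and demand-robust two-stage optimization.

Their algorithms lose in two places. They first replace the expected maximum by a
truncated sum, which costs a factor $\ee/(\ee-1)$. They then need a rounding that
is good for all scenarios at once, and the known roundings of this kind are much
weaker than those that are good on average. We address both losses.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item We give a black-box reduction from \emax{} to the truncated problem that
loses only $1+\eps$.
\item We give new algorithms for uncapacitated facility location (UFL), Steiner
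tree, minimum spanning tree (MST) and min-cut. The one for MST determines the
approximability of that problem in terms of $m$, up to lower-order terms.
\item We show that the natural target of $3$ for UFL cannot be reached. Unless
$\mathrm{P}=\mathrm{NP}$, the approximation threshold lies in $(3,3.25]$.
\end{enumerate}

\subsection{Related Work}

The closest work is~\cite{HRS}, and we know of no later improvement for the four
\emax{} problems treated here. Special cases have been studied more. In the
\textbf{demand-robust model} with a list of scenarios, Dhamdhere et
al.~\cite{DGRS} obtained factors of $5$ for UFL and $30$ for Steiner tree, the
latter through the rounding of Gupta, Ravi and Sinha~\cite{GRS}. For min-max
facility location with no second stage, filtering~\cite{STA} gives $4$~\cite{ABV}.
Golovin et al.~\cite{GGPRS} gave a factor of $2$ for robust min-cut. In the
\textbf{stochastic model} they gave $4$ for min-cut, and Dhamdhere, Ravi and
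Singh~\cite{DRS} gave $O(\log n+\log m)$ for MST. Kasperski and
Zieli\'nski~\cite{KZ} reduced set cover to robust two-stage MST.

Byrka and Srinivasan~\cite{BS} round two-stage UFL so that the \emph{expected}
cost of each scenario grows by a factor below $2.5$. Such a guarantee does not
control a maximum over scenarios, and our hardness result shows that the
difference is real. Per-scenario roundings are also an ingredient of the
distributionally robust algorithms of Linhares and Swamy~\cite{LS}. Guessing
several truncation thresholds, as our reduction does, is a technique from ordered
optimization~\cite{BSS,CS}. Other borrowed ideas are credited where we use them.

\subsection{Models}

\paragraph{Two-Stage Covering.}
A solution consists of a first-stage set $X_1$ and a second-stage set $X_2^{(s)}$
for each scenario $s\in[m]$, such that $X_1\cup X_2^{(s)}$ covers scenario $s$.
The cost in scenario $s$ is $\Phi+v_s$. The \emph{first-stage cost} $\Phi\ge0$
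depends only on $X_1$, and the \emph{second-stage cost} $v_s\ge0$ depends only on
$s$, $X_1$ and $X_2^{(s)}$. We write $v=(v_1,\dots,v_m)$.

\paragraph{The \emax{} Model.}
A random set $A$ contains each $s$ independently with probability $p_s$. Let
$q:=\Pr[A\neq\emptyset]$, which we assume is positive, and let an empty maximum be
$0$. The objective is
\[
\ce:=\E\Big[\max_{s\in A}(\Phi+v_s)\Big]=q\Phi+N(v),
\qquad\text{where } N(v):=\E\Big[\max_{s\in A}v_s\Big].
\]
Its optimum is $\OPT$. The function $N$ is monotone and positively homogeneous.
The demand-robust model is the case in which every $p_s$ is $1$.

\paragraph{The \trunc{} Model.}
For weights $w\in\mathbb{R}^m_{\ge0}$ let
\[
T_w(v):=\min_{B\ge0}\Big[B+\sum_s w_s(v_s-B)^+\Big].
\]
The truncated objective is $\ct:=\Phi+T_p(v)$. This is the objective of~\cite{HRS}
under their convention $\sum_sp_s\ge1$. The convention can be enforced by adding a
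dummy scenario with $p_s=1$ and $v_s=0$, which does not change $T_p$.

A family of instances is \emph{scalable} if it is closed under copying scenarios,
changing their probabilities, and multiplying the second-stage cost of a scenario
by a positive rational. These are the operations that~\cite{HRS} use to reduce
the stochastic model to \emax{}. All four problems in \S\ref{sec:apps} are
scalable.

\subsection{Technical Results and Intuition}

Theorem~1.1 of~\cite{HRS} turns an $\alpha$-approximation for \trunc{} into an
$\frac{\ee}{\ee-1}\alpha$-approximation for \emax{}. Our first theorem makes the
loss arbitrarily small.

\begin{theorem}\label{thm:red}
Fix $\eps>0$ and a scalable family. An $\alpha$-approximation algorithm for its
\trunc{} version yields a $(1+\eps)\alpha$-approximation algorithm for its
\emax{} version. The reduction makes $O_\eps(1)$ calls, each on $O_\eps(m)$
scenarios.
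\end{theorem}

\noindent\textbf{Intuition.}
The expected maximum is a mixture of truncated sums, each with its own threshold,
and constantly many of them give a good approximation. Once we guess the ratios
between the thresholds, we can rescale copies of the scenarios so that all the
thresholds coincide.

\medskip
Our second theorem improves four entries of Theorem~1.2 of~\cite{HRS}. Write
$H_m=\sum_{k\le m}1/k\le\ln m+1$.

\begin{theorem}\label{thm:apps}
There are deterministic polynomial-time algorithms with the approximation factors
in the last row.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
\emax{} problem & UFL & Steiner tree & MST & Min-cut\\ \hline
\cite{HRS} & $\frac{8\ee}{\ee-1}\approx12.66$ & $\frac{30\ee}{\ee-1}\approx47.46$
 & $O(\log n+\log m)$ & $\frac{4\ee}{\ee-1}\approx6.33$\\ \hline
This paper & $\frac{13}{4}$ & $\frac{5\ee}{\ee-1}<7.91$ & $H_m+1$ & $1.92$\\ \hline
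\end{tabular}
\end{center}
\end{theorem}

\noindent\textbf{Intuition.}
For UFL each client has an inner and an outer set of facilities. Either the inner
set can pay for an outer facility, or the outer set can pay for an inner one. For
Steiner tree we replace the cost of a scenario by a sum of separate terms, one per
terminal, read off from Kruskal's algorithm. For MST we round the second stage
\emph{first}, which leaves a covering problem in which each edge helps at most $m$
times. For min-cut we solve the relaxation of~\cite{GGPRS} exactly and analyze it
with a random threshold.

\medskip
The MST bound is asymptotically optimal. The reduction of~\cite{KZ} preserves cost
and uses one scenario per element. By the hardness of set cover~\cite{DS}, a
factor of $(1-\eps)\ln m$ is therefore NP-hard for every $\eps>0$. For UFL one
might expect the answer to be $3$, as it is for $k$-supplier. Our last theorem
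rules this out.

\begin{theorem}\label{thm:hard}
There is a constant $\delta>0$ such that approximating \emax{} UFL within
$3+\delta$ is NP-hard. This holds even in the demand-robust case, with $0/1$
demands and no second-stage facilities.
\end{theorem}

\noindent\textbf{Intuition.}
We hide a vertex cover of a $K$-uniform hypergraph. With it, the optimum serves one
of the $K$ clients of a scenario for free and pays about $K-1$. An efficient
algorithm can be forced to pay $3$ for each of the $K$ clients.

\medskip
We do not determine the exact threshold for UFL, and we have no matching lower
bounds for Steiner tree or min-cut. We do not treat $k$-center, the one non-linear
problem in~\cite{HRS}.

\section{Reducing \emax{} to \trunc{} with Loss $1+\eps$}\label{sec:red}

Here we prove Theorem~\ref{thm:red}. Any such reduction has to change the
instance. To see this, take one element of first-stage cost $1-\eps$ and
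second-stage cost $1$. Let $m$ scenarios of probability $1/m$ need it, and add a
dummy scenario. The truncated optimum buys the element at once and pays $1-\eps$,
whereas $\OPT\to1-1/\ee$ as $m$ grows.

We start from an integral formula. Let $w(v>t):=\sum_{s:v_s>t}w_s$. The expression
minimized in $T_w(v)$ equals $B+\int_B^\infty w(v>t)\,dt$, and $w(v>t)$ is
nonincreasing in $t$. Hence
\begin{equation}\label{eq:T}
T_w(v)=\int_0^\infty\min\{1,w(v>t)\}\,dt .
\end{equation}
In particular, capping each weight at $1$ does not change $T_w$. Assume that
$1/\eps\ge2$ is an integer, and let $K:=\lceil\eps^{-1}\ln(1/\eps)\rceil$.

\begin{lemma}\label{lem:mix}
One can compute rationals $a_1,\dots,a_K>0$ and rational vectors
$w^1,\dots,w^K\ge0$ such that $\widetilde N:=\sum_ka_kT_{w^k}$ satisfies
$(1-\eps)^3N\le\widetilde N\le N$.
\end{lemma}

\begin{proof}
Let $g(x):=1-\ee^{-x}$ and $\lambda_s:=-\ln(1-p_s)\in[0,\infty]$. Then
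$N(v)=\int_0^\infty g(\lambda(v>t))\,dt$. Let $\varphi$ interpolate $g$ linearly at
$0,\eps,\dots,K\eps$ and be constant afterwards. By concavity $\varphi\le g$. Up to
$K\eps$ we have $\varphi'\ge\ee^{-\eps}g'$, and afterwards $\varphi\ge1-\eps$. So
$\varphi\ge(1-\eps)g$ everywhere.

The slope of $\varphi$ drops at each breakpoint, so
$\varphi(x)=\sum_ka_k\min\{1,x/(k\eps)\}$ with all $a_k>0$. Put
$w^k_s:=\min\{1,\lambda_s/(k\eps)\}$. By~\eqref{eq:T},
$\sum_ka_kT_{w^k}(v)=\int_0^\infty\varphi(\lambda(v>t))\,dt$. Finally, round every
$a_k$ and $w^k_s$ down to a rational within a factor $1-\eps$. By~\eqref{eq:T} this
loses at most $(1-\eps)^2$.
\end{proof}

The next lemma merges the $K$ thresholds into one. Let $L:=K/\eps$, and let
$\mathcal B$ be the set of vectors $n/\|n\|_1$ with $n\in\{1,\dots,L+1\}^K$. For
$\beta\in\mathcal B$ define
\[
G_\beta(v):=\min_{B\ge0}\Big[B+\sum_{k,s}w^k_s\,(a_kv_s-\beta_kB)^+\Big].
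\]

\begin{lemma}\label{lem:merge}
For every $v\ge0$ we have
$\widetilde N(v)\le\min_{\beta\in\mathcal B}G_\beta(v)\le(1+\eps)\widetilde N(v)$.
\end{lemma}

\begin{proof}
By homogeneity,
\[
\widetilde N(v)=\min_{B_1,\dots,B_K\ge0}
\Big[\sum_kB_k+\sum_{k,s}w^k_s(a_kv_s-B_k)^+\Big].
\]
Taking $B_k=\beta_kB$ proves the first inequality. For the second, let the $B_k$ be
optimal and let $B^*$ be their sum. If $B^*=0$, take $B=0$ and any $\beta$.
Otherwise take $n_k=\lfloor LB_k/B^*\rfloor+1$, $\beta=n/\|n\|_1$ and
$B=\|n\|_1B^*/L$. Then $\beta_kB\ge B_k$ for all $k$, and $B\le(1+\eps)B^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
For each $\beta\in\mathcal B$ form an instance $P_\beta$ with $K$ copies of every
scenario. Copy $k$ of scenario $s$ has probability $\beta_kw^k_s$, and its
second-stage cost is multiplied by $a_k/(q\beta_k)$. In any solution of $P_\beta$,
we may let all copies of $s$ use the cheapest of their second-stage sets. This does
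not increase the cost, and it gives a solution $(\Phi,v)$ of the original instance.
Its truncated cost in $P_\beta$ is
\[
\Phi+\min_{B\ge0}\Big[B+\sum_{k,s}\beta_kw^k_s
\Big(\frac{a_kv_s}{q\beta_k}-B\Big)^+\Big]=\frac{q\Phi+G_\beta(v)}{q}.
\]
Run the given algorithm on every $P_\beta$. Return the solution of least $\ce$,
which can be evaluated by sorting (see Lemma~\ref{lem:lp}). Let $\beta$ be the
vector that Lemma~\ref{lem:merge} provides for an optimal \emax{} solution. The
solution found for $P_\beta$ satisfies
\[
(1-\eps)^3\big(q\Phi+N(v)\big)\le q\Phi+G_\beta(v)\le\alpha(1+\eps)\OPT .
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\section{Applications to Linear Two-Stage Covering Problems}\label{sec:apps}

This section proves Theorem~\ref{thm:apps}, one problem at a time. All costs are
nonnegative rationals. For a vector $c$ and a set $S$ we write
$c(S)=\sum_{e\in S}c_e$.

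\subsection{General Techniques}

An LP-based algorithm need not lose even $1+\eps$, because $N$ is the Lov\'asz
extension~\cite{Lov} of the submodular function
$S\mapsto\Pr[A\cap S\ne\emptyset]$. We record the consequence that we need.

\begin{lemma}\label{lem:lp}
On $\mathbb{R}^m_{\ge0}$, the function $N$ is a maximum of linear functions with
coefficients of polynomial size. One that attains the maximum at a given $v$ can be
found in polynomial time.
\end{lemma}

\begin{proof}
For an ordering $\pi$ of $[m]$, the expected value of $v_s$ at the first scenario
of $A$ in this ordering is
$\sum_kv_{\pi(k)}\,p_{\pi(k)}\prod_{l<k}(1-p_{\pi(l)})$. This is at most $N(v)$,
with equality when $\pi$ sorts $v$ in decreasing order.
\end{proof}

Thus the ellipsoid method minimizes $q\Phi+N(v)$ exactly when $\Phi$ and the $v_s$
are nonnegative linear functions on a polyhedron with a separation oracle. If such
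an LP is a relaxation, then a rounding that increases $\Phi$ and every $v_s$ by a
factor of at most $\alpha$ is an $\alpha$-approximation.

Below we use only monotonicity, homogeneity, Lemma~\ref{lem:lp}, and the
submodularity in Lemma~\ref{lem:submod}. These also hold for $\sum_sp_sv_s$ and for
its convex combinations with $\max_sv_s$. So Theorem~\ref{thm:apps} holds, with the
same factors, in the stochastic model and in the \textsf{Hybrid} model
of~\cite{HRS}.

\subsection{Uncapacitated Facility Location}

\begin{defn}[\emax{} UFL]
Facilities and clients lie in a metric space with distance $d$. Each facility has a
first-stage opening cost and an opening cost in each scenario, possibly infinite.
Each scenario gives each client a nonnegative demand. The cost of opening $X_1$ is
$\Phi$. The cost $v_s$ is that of opening $X_2^{(s)}$, plus the demand-weighted sum
of the distances from the clients to $X_1\cup X_2^{(s)}$.
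\end{defn}

Let $F_0,F_1,\dots,F_m$ be disjoint copies of the facilities available in the first
stage and in the $m$ scenarios, and let $f_i$ be the cost of copy $i$. Let
$J_1,\dots,J_m$ be disjoint copies of the clients that have positive demand in each
scenario, with demands $\omega_j$. The LP has constraints
\[
\sum_{i\in F_0\cup F_s}z_{ij}=1,\qquad 0\le z_{ij}\le y_i
\qquad(j\in J_s,\ i\in F_0\cup F_s).
\]
With $C_j:=\sum_id(i,j)z_{ij}$, its costs are $\Phi=\sum_{i\in F_0}f_iy_i$ and
$v_s=\sum_{i\in F_s}f_iy_i+\sum_{j\in J_s}\omega_jC_j$.

Take an optimal solution and give facility $i$ the \emph{mass}
$Y_i:=\frac{13}4y_i$. We may split a facility into co-located facilities that have
the same opening cost and share its mass. After polynomially many splits,
$z_{ij}\in\{0,y_i\}$ for all $i,j$. Each client $j$ then \emph{uses} a set of
facilities of total mass $13/4$. Let $\mu_j$ be the second-stage part of this mass
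and $M_j:=13/4-\mu_j$ the first-stage part.

For $0<u\le M_j$, let $Q^1_j(u)$ be the least radius around $j$ that contains mass
$u$ of the first-stage facilities used by $j$. Define $Q^2_j$ on $(0,\mu_j]$ in the
same way for the second stage. Then
\begin{equation}\label{eq:quant}
\int_0^{M_j}Q_j^1+\int_0^{\mu_j}Q_j^2=\tfrac{13}{4}\,C_j .
\end{equation}
Whenever we take the nearest facilities of a given total mass, we split once more
so that they form a set of whole facilities.

The main step is the following rounding of the first stage.

\begin{lemma}\label{lem:twoballs}
Suppose each client $j$ in some collection has sets
$I_j\subseteq O_j\subseteq F_0$, lying within distances $a_j$ and $b_j$ of $j$
respectively, such that
\[
Y(I_j)\cdot\big(1+Y(O_j\setminus I_j)\big)\ge1 .
\]
Then we can find $X_1\subseteq F_0$ in polynomial time with
$f(X_1)\le\sum_{i\in F_0}f_iY_i$ and $d(j,X_1)\le a_j+2b_j$ for all these clients.
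\end{lemma}

\begin{proof}
Write $\psi(S):=\sum_{i\in S}f_iY_i$. Initially no facility is marked. Process the
clients in nondecreasing order of $a_j+b_j$, and skip $j$ if $O_j$ contains a marked
facility. Otherwise do the following.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If some facility of $O_j$ costs at most $\psi(I_j)$, open it and mark $I_j$.
\item If not, open the cheapest facility of $I_j$ and mark $O_j$.
\end{enumerate}
In case (b),
\[
\psi(O_j)\ge\psi(I_j)\big(1+Y(O_j\setminus I_j)\big)\ge\psi(I_j)/Y(I_j),
\]
and the right side is at least the cost of the opened facility. So in both cases the
cost is at most $\psi$ of the newly marked set. This proves the bound on $f(X_1)$.

In both cases $j$ is within $b_j$ of the opened facility, and every facility marked
by $j$ is within $a_j+b_j$ of it. A skipped client $j$ is within $b_j$ of a facility
marked by an earlier client $j'$. Hence
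$d(j,X_1)\le b_j+a_{j'}+b_{j'}\le a_j+2b_j$.
\end{proof}

We choose the two sets by averaging.

\begin{lemma}\label{lem:choose}
If $\mu_j\le7/4$, we can find $0<x\le w\le M_j$ with $x(1+w-x)\ge1$ and
\[
Q^1_j(x)+2Q^1_j(w)\le\ee^{\mu_j}\int_0^{M_j}Q^1_j .
\]
\end{lemma}

\begin{proof}
Drop the indices. Let $x_0:=\frac14+\frac27\mu$ and $h:=1-\frac37\mu$, and consider
the points $(x_0+t,\,M-2t)$ for $t\in[0,h]$.

The region $\{(x,w):x>0,\ w\ge x+1/x-1\}$ is convex. It contains
$(\frac14,\frac{13}4)$ and $(\frac34,\frac32)$, and therefore the point $(x_0,M)$
between them. At $t=h$ both coordinates equal $\frac54-\frac\mu7\ge1$, so this point
is in the region too. Thus all our points satisfy $x\le w$ and $x(1+w-x)\ge1$.
Moreover,
\[
\int_0^h\big(Q(x_0+t)+2Q(M-2t)\big)\,dt=\int_{x_0}^MQ .
\]
The integrand is a step function, so we can find its minimum, and this is at most
$\frac1h\int_0^MQ$. Finally, $h\ge\ee^{-\mu}$ holds at $\mu=0$ and at $\mu=7/4$, and
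so between them by convexity.
\end{proof}

\begin{theorem}
\emax{} UFL has a deterministic polynomial-time $\frac{13}{4}$-approximation.
\end{theorem}

\begin{proof}
For each client with $\mu_j\le7/4$, take $x,w$ from Lemma~\ref{lem:choose}. Among
the first-stage facilities that $j$ uses, let $I_j\subseteq O_j$ be the nearest ones
of masses $x$ and $w$. Lemma~\ref{lem:twoballs} gives a set $X_1$ of cost at most
$\frac{13}4\Phi$.

Now fix a scenario $s$. We round $F_s$ by the clustered randomized rounding
of~\cite{ChS,Svi}. The \emph{bundle} of a client $j\in J_s$ with $\mu_j>7/4$ is the
nearest unit of second-stage mass that it uses. Scan these clients in nondecreasing
order of $Q^2_j(1)$, and keep a bundle if it is disjoint from those already kept.
Open exactly one facility in each kept bundle, choosing $i$ with probability $Y_i$.
Open each facility of $F_s$ outside the kept bundles with probability
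$\min\{1,Y_i\}$. All these choices are independent.

The expected opening cost is at most $\sum_{i\in F_s}f_iY_i$, and a set
$S\subseteq F_s$ has no open facility with probability at most $\ee^{-Y(S)}$. Every
bundle meets a kept bundle of no larger radius. So every $j\in J_s$ always has an
open facility within distance
\[
D_j:=\begin{cases}
\ee^{\mu_j}\int_0^{M_j}Q^1_j&\text{if }\mu_j\le7/4,\\
3Q^2_j(1)&\text{if }\mu_j>7/4.
\end{cases}
\]
Let $\xi$ be an exponential random variable of mean $1$. Let $Z:=Q^2_j(\xi)$ if
$\xi\le\mu_j$, and $Z:=D_j$ otherwise. For $t<D_j$ we have $\Pr[Z>t]=\ee^{-Y(S)}$,
where $S$ consists of the second-stage facilities used by $j$ within distance $t$.
Hence $Z$ stochastically dominates the connection distance of $j$. The expected
connection distance is therefore at most
\begin{equation}\label{eq:conn}
\int_0^{\mu_j}\ee^{-u}Q^2_j(u)\,du+\ee^{-\mu_j}D_j .
\end{equation}

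If $\mu_j\le7/4$, this is at most $\frac{13}4C_j$ by~\eqref{eq:quant}. If
$\mu_j>7/4$, then $\mu_j-1-1/\ee>0.38>2\ee^{-\mu_j}$, which gives
$3\ee^{-\mu_j}\le\int_1^{\mu_j}(1-\ee^{-u})\,du$. Since $Q^2_j$ is nondecreasing,
\eqref{eq:conn} is then at most $\int_0^{\mu_j}Q^2_j\le\frac{13}4C_j$.

So for the fixed set $X_1$, the expected second-stage cost of scenario $s$ is at most
$\frac{13}4v_s$. The probability that a ball has no open facility is a product over
independent choices, so conditional expectations can be computed exactly. Fixing the
choices one at a time gives a set $X_2^{(s)}$ with second-stage cost at most
$\frac{13}4v_s$. We do this separately for each $s$.
\end{proof}

\subsection{Steiner Tree}

\begin{defn}[\emax{} rooted Steiner tree]
The input is a connected graph on $V$ with edge costs $c$ and a root $r$. Scenario
$s$ has terminals $S_s\subseteq V\setminus\{r\}$ and an inflation factor
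$\sigma_s>0$. The edges $X_1\cup X_2^{(s)}$ must connect $S_s$ to $r$. The costs are
$\Phi=c(X_1)$ and $v_s=\sigma_sc(X_2^{(s)})$.
\end{defn}

We work in the metric completion, with distance $d$. Dhamdhere et al.~\cite{DGRS}
showed that the first stage can be made connected at a loss of $2$. Randomizing the
threshold in their argument, as in ski rental~\cite{KMMO}, loses less.

\begin{lemma}\label{lem:conn}
There is a solution of cost at most $\frac{\ee}{\ee-1}\OPT$ whose first stage is a
connected subgraph containing $r$.
\end{lemma}

\begin{proof}
Fix an optimal solution with first stage $F$. In scenario $s$, let $F_s$ and $Y_s$ be
the first- and second-stage edges in the component of $r$, and let $b_s:=c(Y_s)$. Draw
$\eta\in[1,\ee]$ with $\Pr[\eta<t]=\frac{\ee}{\ee-1}(1-1/t)$. Then
$\E[\eta]=\frac{\ee}{\ee-1}$.

Start with $T=\emptyset$. Among scenarios with $c(F_s\setminus T)>0$, take one that
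maximizes $1+c(F_s\setminus T)/b_s\in(1,\infty]$. If this ratio exceeds $\eta$, add
$F_s\cup Y_s$ to $T$ and repeat. Otherwise, or if there is no such scenario, stop. The
graph $T$ stays connected to $r$. At the end, scenario $s$ can be completed by
$Y_s\cup(F_s\setminus T)$, which costs at most $\eta b_s$.

The value of $\eta$ affects only when the process stops. Suppose step $k$ has ratio
$\eta_k$ and $c(F_s\setminus T)=\Delta_k$. It costs at most
$\Delta_k+b_s=\Delta_k/(1-1/\eta_k)$, and it is executed with probability at most
$\frac{\ee}{\ee-1}(1-1/\eta_k)$. Since $\sum_k\Delta_k\le c(F)$, we get
$\E[c(T)]\le\frac{\ee}{\ee-1}c(F)$. The new solution costs at most
$q\,c(T)+\eta N((\sigma_sb_s)_s)$, whose expectation is at most
$\frac{\ee}{\ee-1}\OPT$.
\end{proof}

We next split the second-stage cost among the terminals. Fix an ordering of $V$ that
begins with $r$. The \emph{$t$-components} of a set $S\subseteq V$ are the components
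of the graph on $S$ that joins points at distance at most $t$. The \emph{leader} of a
component is its first point. For a point $u$ of $S$ other than the first, the
\emph{lifetime} $\tau_S(u)$ is the least $t$ at which $u$ is not a leader.

Let $\mst(S)$ be the cost of a minimum spanning tree on $S$. By Kruskal's algorithm,
\begin{equation}\label{eq:kruskal}
\mst(S)=\int_0^\infty\big(\#\{t\text{-components of }S\}-1\big)\,dt=\sum_u\tau_S(u).
\end{equation}

\begin{lemma}\label{lem:sep}
Let $S,U\subseteq V$ both contain $r$. The sums below are over
$u\in S\setminus\{r\}$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item We can connect every point of $S$ to $U$ at cost at most
$\sum_u\min\{\tau_S(u),d(u,U)\}$.
\item If the edge set $Y$ connects every point of $S$ to $U$, then
$\sum_u\min\{\tau_S(u),2d(u,U)\}\le3c(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a minimum spanning tree on $S\cup U$ with $U$ contracted. At threshold $t$,
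a component that misses $U$ is a $t$-component of $S$, and its leader $u$ has
$\min\{\tau_S(u),d(u,U)\}>t$. Integrate over $t$.

(b) Consider a component of $(V,Y)$ that meets $S\setminus\{r\}$ in a set
$Q\ne\emptyset$. Let $\Gamma$ be a spanning tree of this component, and let $u_0$ be
the first point of $Q$. Every other $u\in Q$ has $\tau_S(u)\le\tau_Q(u)$, so
by~\eqref{eq:kruskal} these points contribute at most $\mst(Q)$.

Let $\ell\le c(\Gamma)$ be the length of a path in $\Gamma$ from $u_0$ to $U$. There
is a walk through all of $\Gamma$ that uses this path once and every other edge twice.
Hence $\mst(Q)\le2c(\Gamma)-\ell$. The point $u_0$ contributes at most $2\ell$, so $Q$
contributes at most $3c(\Gamma)$. Sum over the components.
\end{proof}

A \emph{client} is a pair $j=(s,u)$ with $u\in S_s$, and we put
$\tau_j:=\tau_{S_s\cup\{r\}}(u)$. Our LP has an edge vector $x\ge0$. For each client it
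has an edge vector $y^j\ge0$ and a number $z_j\ge0$. With
$R_j:=\frac53(\tau_jz_j+2\,c\cdot y^j)$, it is
\begin{align*}
\min\quad&5q\,c\cdot x+N\Big(\big(\sigma_s{\textstyle\sum_{u\in S_s}}R_{(s,u)}\big)_s\Big)
\tag{ST LP}\\
\text{s.t.}\quad&(x+y^j)(\delta(W))\ge1-z_j
\qquad\text{for all }j=(s,u)\text{ and }u\in W\subseteq V\setminus\{r\}.
\end{align*}
The constraints can be separated by minimum cuts.

\begin{lemma}\label{lem:net}
Given a feasible solution of the LP, we can find a set $U\ni r$ with
$\mst(U)\le5\,c\cdot x$ and $\min\{\tau_j,d(u,U)\}\le R_j$ for every client $j=(s,u)$.
\end{lemma}

\begin{proof}
Start with $U=\{r\}$. Scan the clients $j=(s,u)$ with $R_j<\tau_j$ in nondecreasing
order of $R_j$, and add $u$ if $d(u,U)>R_j$. This gives the second property. If $j$
added $u$, then every other point of the final set $U$ is farther than $R_j$ from $u$.
So $\theta_u:=\tau_U(u)\ge R_j$.

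We bound $\mst(U)$ by a moat packing~\cite{GW}. A \emph{moat} at time $t$ is the set of
vertices within distance $t$ of a $2t$-component of $U$. Moats at the same time are
disjoint. For an edge $ab$ let
\[
t^*:=\tfrac12\big(d(a,U)+d(a,b)+d(b,U)\big)\ge\max\{d(a,U),d(b,U)\}.
\]
From time $t^*$ on, $a$ and $b$ lie in the same moat. Before time $d(a,U)$ the vertex
$a$ lies in no moat, and likewise for $b$. So the number of moats that $ab$ crosses,
integrated over time, is at most $(t^*-d(a,U))+(t^*-d(b,U))=d(a,b)$.

Let $j$ be the client that added $u$. For $t<\theta_u/2$, let $W_{u,t}$ be the moat of
the component led by $u$. It does not contain $r$. By the LP constraint and the packing
bound,
\[
\int_0^{\theta_u/2}x(\delta(W_{u,t}))\,dt\ge(1-z_j)\frac{\theta_u}2-c\cdot y^j .
\]
From $\tau_jz_j\le\frac35R_j<\frac35\tau_j$ we get $z_j<\frac35$. Therefore
\[
2\,c\cdot y^j=\tfrac35R_j-\tau_jz_j\le(\tfrac35-z_j)R_j\le(\tfrac35-z_j)\theta_u ,
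\]
and the integral is at least $\theta_u/5$. Summing over $u$ and using the packing bound
again gives $c\cdot x\ge\frac15\sum_u\theta_u=\frac15\mst(U)$.
\end{proof}

\begin{theorem}
\emax{} Steiner tree has a deterministic polynomial-time
$\frac{5\ee}{\ee-1}$-approximation.
\end{theorem}

\begin{proof}
Solve the LP and find $U$ by Lemma~\ref{lem:net}. Buy a minimum spanning tree on $U$ in
the first stage, and complete each scenario by Lemma~\ref{lem:sep}(a). The cost is at
most the LP value.

To bound that value, take the solution of Lemma~\ref{lem:conn}. Let $x$ be the indicator
vector of its first stage, whose vertex set we call $U^*\ni r$. For $j=(s,u)$, set
$z_j=1$ and $y^j=0$ if $\tau_j\le2d(u,U^*)$. Otherwise set $z_j=0$ and let $y^j$ indicate
a shortest path from $u$ to $U^*$. This is feasible. By Lemma~\ref{lem:sep}(b),
$\sum_{u\in S_s}R_{(s,u)}\le5c(X_2^{(s)})$. So the LP value is at most
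$5\cdot\frac{\ee}{\ee-1}\OPT$.
\end{proof}

\subsection{MST}

\begin{defn}[\emax{} MST]
The input is a connected graph $(V,E)$ with first-stage costs $c$ and costs $c^s$ for
each scenario. Every $X_1\cup X_2^{(s)}$ must contain a spanning tree. The costs are
$\Phi=c(X_1)$ and $v_s=c^s(X_2^{(s)})$.
\end{defn}

For a partition $\mathcal P$ of $V$, let $\delta(\mathcal P)$ be the set of edges between
different parts. We use the fractional form of the Tutte--Nash-Williams theorem: a vector
$z\ge0$ dominates a convex combination of spanning trees if and only if
$z(\delta(\mathcal P))\ge|\mathcal P|-1$ for all $\mathcal P$. These inequalities can be
separated in polynomial time; see~\cite{Sch} for both facts.

Our LP has variables $x,y^1,\dots,y^m\ge0$, costs $\Phi=c\cdot x$ and $v_s=c^s\cdot y^s$,
and constraints
\[
(x+y^s)(\delta(\mathcal P))\ge|\mathcal P|-1\qquad\text{for all $s$ and $\mathcal P$.}
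\]
Let $\beta:=H_m+1$ and $\kappa:=\beta/H_m$, so that $1/\beta+1/\kappa=1$. We first fix the
second stage.

\begin{lemma}\label{lem:decouple}
For each $s$ we can find, in polynomial time, a set $Y_s\subseteq E$ with
$c^s(Y_s)\le\beta\,c^s\cdot y^s$ such that
$\kappa x(\delta(\mathcal P))\ge|\mathcal P|-1$ whenever
$\delta(\mathcal P)\cap Y_s=\emptyset$.
\end{lemma}

\begin{proof}
We maintain a partition $\mathcal Q$, initially into singletons. Call a collection of
$\ell\ge2$ parts \emph{dense} if the edges between them have $\kappa x$-weight at least
$\ell-1$. While $|\mathcal Q|>1$, do the following. If there is a dense collection, merge
an inclusion-minimal one. If there is none, add to $Y_s$ an edge of $\delta(\mathcal Q)$
of least cost $c^s$, and merge the two parts it joins.

The size of a collection minus the weight between its parts is submodular. Minimizing it
over the collections that contain each given pair tests whether a dense collection exists.
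To find a minimal one, discard parts one at a time as long as a dense collection remains
among the others.

\emph{Cost.} Fix $t\ge0$, and consider the first moment, if any, at which an edge of cost
above $t$ is added. All edges of $\delta(\mathcal Q)$ then cost more than $t$. Also
$\mathcal Q$ itself is not dense, so the LP constraint gives
$y^s(\delta(\mathcal Q))\ge(|\mathcal Q|-1)/\beta$. At most $|\mathcal Q|-1$ edges are
added from this moment on. Hence
\[
|\{e\in Y_s:c^s_e>t\}|\le\beta\,y^s(\{e:c^s_e>t\}),
\]
and integrating over $t$ gives the cost bound.

\emph{Feasibility.} Take a minimal dense collection of $\ell$ parts, and group its parts
into $k\ge2$ classes. By minimality, the weight between parts in the same class totals at
most $\ell-k$. So the weight between classes is at least $k-1$. Thus $\kappa x$ dominates a
distribution on trees that connect these $\ell$ parts.

Draw such a tree for every dense merge. Together with $Y_s$ these trees form a spanning tree
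of $V$. An edge runs between the merged parts in only one merge, so it is drawn with
probability at most $\kappa x_e$. If $Y_s$ misses $\delta(\mathcal P)$, then at least
$|\mathcal P|-1$ drawn edges lie in $\delta(\mathcal P)$. Take expectations.
\end{proof}

What remains is a submodular covering problem, to which Wolsey's analysis of the greedy
algorithm~\cite{Wol} applies.

\begin{theorem}
\emax{} MST has a deterministic polynomial-time $(H_m+1)$-approximation.
\end{theorem}

\begin{proof}
Solve the LP and put $X_2^{(s)}:=Y_s$. For $X\subseteq E$, let
$D(X):=\sum_s(k_s(X)-1)$, where $k_s(X)$ is the number of components of $(V,X\cup Y_s)$.
The gain $g_e(X):=D(X)-D(X\cup\{e\})$ is an integer in $[0,m]$ and is nonincreasing in $X$.
Applying Lemma~\ref{lem:decouple} to the components in each scenario gives
$D(X)\le\kappa\sum_ex_eg_e(X)$.

Build $X_1$ by repeatedly adding an edge of positive gain and least \emph{price}
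$c_e/g_e(X)$, until $D=0$. The prices are nondecreasing. Let $X^\theta$ be the set of edges
bought at price at most $\theta>0$. Then
$g_e(X^\theta)\le\min\{m,\lfloor c_e/\theta\rfloor\}$ for every $e$, and so
\[
c(X_1)=\int_0^\infty D(X^\theta)\,d\theta
\le\kappa\sum_ex_e\int_0^\infty\min\{m,\lfloor c_e/\theta\rfloor\}\,d\theta
=\kappa H_m\,c\cdot x=\beta\,c\cdot x .
\]
Thus $\Phi$ and every $v_s$ grow by a factor of at most $\beta=H_m+1$.
\end{proof}

\subsection{Min-Cut}

\begin{defn}[\emax{} min-cut]
The input is an undirected graph $G=(V,E)$ with edge costs $c$ and a root $r$. Scenario $s$
has a terminal $t_s\neq r$ and an inflation factor $\sigma_s>0$. The edges
$X_1\cup X_2^{(s)}$ must separate $t_s$ from $r$. The costs are $\Phi=c(X_1)$ and
$v_s=\sigma_sc(X_2^{(s)})$.
\end{defn}

Let $\lambda_s$ be the cost of a minimum $r$--$t_s$ cut in $G$. Like~\cite{GGPRS,HRS}, we
buy a cut $\delta(W)$ with $r\notin W$ in the first stage, and a whole minimum cut in each
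scenario with $t_s\notin W$. This costs
\[
\Psi(W):=q\,c(\delta(W))+N\big((\sigma_s\lambda_s\mathbf 1[t_s\notin W])_s\big).
\]

\begin{lemma}\label{lem:submod}
The function $\Psi$ can be minimized over $W\subseteq V\setminus\{r\}$ in polynomial time.
\end{lemma}

\begin{proof}
The maximum of nonnegative weights over a set is submodular, and so is the maximum over its
complement. Hence $\Psi$ is a nonnegative combination of submodular functions. It can be
evaluated by Lemma~\ref{lem:lp}, so submodular function minimization applies~\cite{Sch}.
\end{proof}

It remains to show that $\min\Psi\le1.92\,\OPT$. Let $F$ be an optimal first stage. Let
$b_s$ be the cost of a minimum $r$--$t_s$ cut in $G-F$, and let $A_s$ be the side of that
cut containing $t_s$. Call a set $W\not\ni r$ \emph{$\eta$-good} if
$\lambda_s\le\eta b_s$ whenever $t_s\notin W$. Such a set has
\begin{equation}\label{eq:good}
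\Psi(W)\le q\,c(\delta(W))+\eta N((\sigma_sb_s)_s).
\end{equation}
We build good sets for many values of $\eta$ with one common charging of $F$. The next two
lemmas refine the charging and Gomory--Hu arguments used for robust
min-cut~\cite{GGR,GGPRS}.

\begin{lemma}\label{lem:high}
There are numbers $\zeta_k\in(2,\infty]$ and $\Delta_k\ge0$, and an $\eta$-good set $W_\eta$
for every $\eta\ge2$, such that
\[
c(\delta(W_\eta))\le\sum_{k:\,\zeta_k>\eta}\frac{\Delta_k}{1-1/\zeta_k}
\qquad\text{and}\qquad\sum_k\Delta_k+c(F')\le c(F).
\]
Here $F'$ is the set of edges of $F$ with no endpoint in $W_2$.
\end{lemma}

\begin{proof}
Start with $W=\emptyset$. Scan the scenarios with $\lambda_s>2b_s$ in nonincreasing order of
$\zeta=\lambda_s/b_s$, and add $A_s$ to $W$ if $t_s\notin W$. Let $W_\eta$ be the set obtained
after all ratios above $\eta$ have been scanned. It is $\eta$-good.

Consider a step that adds $A_s$. Let $O$ be the set of edges from $A_s\setminus W$ to
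$V\setminus(A_s\cup W)$, and $I$ the set of edges from $A_s\setminus W$ to $W$. The step
increases $c(\delta(W))$ by $c(O)-c(I)$. Put $\Delta:=c(O\cap F)$. Since
$O\subseteq\delta(A_s)$, we have $\Delta\ge c(O)-b_s$. Since $t_s\in A_s\setminus W$, we have
$c(O)+c(I)\ge\lambda_s$. Using $\zeta>2$,
\[
\Delta\ge c(O)-\frac{c(O)+c(I)}{\zeta}\ge\Big(1-\frac1\zeta\Big)\big(c(O)-c(I)\big).
\]
The sets $O$ of different steps are disjoint, and all their edges touch $W_2$. Both claims
follow.
\end{proof}

\begin{lemma}\label{lem:low}
For $1<\eta<2$ there is an $\eta$-good set $W_\eta$ with
\[
c(\delta(W_\eta))\le\frac{c(\delta(W_2))+2c(F')}{\eta-1}.
\]
\end{lemma}

\begin{proof}
Let $G'$ be the subgraph of $G-F$ induced on $V\setminus W_2$. A Gomory--Hu tree of $G'$
rooted at $r$ (see~\cite{Sch}) gives a minimum $r$--$t$ cut for each vertex $t\ne r$, such
that the sides not containing $r$ form a laminar family. Take these sides for the scenarios
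with $t_s\notin W_2$ and $\lambda_s>\eta b_s$. Let $D_1,D_2,\dots$ be the maximal ones, which
are disjoint. The set $W_\eta:=W_2\cup\bigcup_iD_i$ is $\eta$-good.

Let $h_i$ be the cost of the cut $D_i$ in $G'$. If $D_i$ comes from scenario $s$, then
$h_i\le b_s$, and so $c(\delta(D_i))\ge\lambda_s\ge\eta h_i$ in $G$. Let $a$ be the cost of
the edges between $W_2$ and $\bigcup_iD_i$. Let $f_1$ and $f_2$ be the costs of the edges of
$F'$ that lie in exactly one and exactly two of the cuts $\delta(D_i)$. Summing over $i$ gives
$(\eta-1)\sum_ih_i\le a+f_1+2f_2$. Since $\eta-1<1$ and $a\le c(\delta(W_2))$,
\[
c(\delta(W_\eta))\le\big(c(\delta(W_2))-a+f_1\big)+\sum_ih_i
\le\frac{c(\delta(W_2))+2f_1+2f_2}{\eta-1}.\qedhere
\]
\end{proof}

\begin{theorem}
\emax{} min-cut has a deterministic polynomial-time $1.92$-approximation.
\end{theorem}

\begin{proof}
Let $\rho:=1.92$. Choose $\eta=9/5$ with probability $2\rho/5=0.768$. Spread the remaining
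probability $0.232$ over $[2,240/91]$ with density $\rho/t^2$. Then
\[
\E[\eta]=1.3824+\rho\ln(120/91)<1.914<\rho .
\]
For $\zeta>2$ we have $\Pr[2\le\eta<\zeta]\le\rho(\frac12-\frac1\zeta)$. By
Lemmas~\ref{lem:high} and~\ref{lem:low},
\begin{align*}
\E[c(\delta(W_\eta))]
&\le\frac\rho2\Big(\sum_k\frac{\Delta_k}{1-1/\zeta_k}+2c(F')\Big)
+\sum_k\rho\Big(\frac12-\frac1{\zeta_k}\Big)\frac{\Delta_k}{1-1/\zeta_k}\\
&=\rho\Big(\sum_k\Delta_k+c(F')\Big)\le\rho\,c(F).
\end{align*}
Now~\eqref{eq:good} gives $\E[\Psi(W_\eta)]\le\rho\,\OPT$. The minimizer found by
Lemma~\ref{lem:submod} is at least as good.
\end{proof}

\section{Hardness of \emax{} Facility Location}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}, starting from two known gap problems.

\begin{lemma}[Dinur, Guruswami, Khot and Regev~\cite{DGKR}]\label{lem:hvc}
Fix $K\ge3$ and $\eps>0$. Given a $K$-uniform hypergraph whose vertex weights sum to $1$, it
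is NP-hard to distinguish whether some vertex cover has weight at most $\frac1{K-1}+\eps$ or
every vertex cover has weight at least $1-\eps$.
\end{lemma}

We need only the weaker bounds $2/K$ and $1/2$. The second gap problem comes from the set
cover reductions of~\cite{LY,Fei} with constant parameters. We recall the argument in
Appendix~\ref{app:sc}.

\begin{lemma}\label{lem:sc}
For every $g\ge1$ there is a constant $D\ge2$ with the following property. Given an integer
$k$ and a set system in which every set has at most $D$ elements and every element lies in
between $1$ and $D$ sets, it is NP-hard to distinguish whether some cover has at most $k$
sets or every cover has more than $gk$ sets.
\end{lemma}

\subsection*{The Reduction}

From one 3SAT formula we produce three instances.
\begin{itemize}[itemsep=0pt]
\item A set system $(\mathcal S,k)$ from Lemma~\ref{lem:sc} with $g=24$. Let $D$ be its
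constant and let $K:=2D^2$.
\item A $K$-uniform hypergraph $\mathcal H$ from Lemma~\ref{lem:hvc}, with vertex weights
$w_u$.
\item A set system $(\mathcal S',k')$ from Lemma~\ref{lem:sc} with $g=12K$.
\end{itemize}
Take a copy $G_u$ of the incidence graph of $\mathcal S$ for each vertex $u$ of $\mathcal H$,
and one copy $G'$ of the incidence graph of $\mathcal S'$. The metric is the shortest-path
distance in their disjoint union, truncated at $3$.

In $G_u$, each set holds a facility of cost $w_u/(4k)$. Each element holds one client and a
facility of cost $Dw_u/(4k)$. In $G'$, each set holds a facility of cost $1/(4k')$, and each
element holds $K-1$ clients. Facilities can be opened only in the first stage.

There are two kinds of scenarios, all of probability $1$. A \emph{hyperedge scenario} consists
of one client from $G_u$ for each vertex $u$ of a hyperedge, and we include all such choices.
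An \emph{element scenario} consists of the $K-1$ clients at one element of $G'$. Since $K$ is a
constant, the instance has polynomial size.

\subsection*{Proof of Theorem~\ref{thm:hard}}

Suppose the formula is satisfiable, and take a vertex cover of weight at most $2/K$. For $u$ in
the cover, open all element facilities of $G_u$; there are at most $Dk$ of them. For every other
$u$, open a set cover of size at most $k$ in $G_u$. In $G'$, open a set cover of size at most
$k'$. The opening cost is at most
\[
\frac2K\cdot\frac{D^2}4+\frac14+\frac14=\frac34 .
\]
Every client is within distance $1$ of an open facility, and every hyperedge scenario has a
client at distance $0$. Hence $\OPT\le\frac34+(K-1)=K-\frac14$.

Now suppose the formula is unsatisfiable. We show that every solution costs at least $3K$. If
the open sets of $G'$ form a cover, they alone cost more than $3K$. If some hyperedge scenario
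has all its clients at distance $3$, its connection cost is $3K$. So assume that neither
happens.

Then some element scenario has connection cost $3(K-1)$. Also, the vertices $u$ for which every
client of $G_u$ is within distance $2$ of an open facility form a vertex cover, so they have
weight at least $1/2$.

Fix such a vertex $u$. Replace each open element facility in $G_u$ by the at most $D$ sets that
contain its element. This does not increase the cost. It produces a set cover, because those
sets cover every element within distance $2$ of the replaced facility. So the open facilities of
$G_u$ cost at least $24k\cdot w_u/(4k)=6w_u$. The total opening cost is thus at least $3$, and
the solution costs at least $3+3(K-1)=3K$.

The gap is $3K/(K-\frac14)$, which is a constant greater than $3$.\qed

\appendix
\section{Deferred Proof of \S\ref{sec:hard}}\label{app:sc}

\begin{proof}[Proof of Lemma~\ref{lem:sc}]
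We use the standard hardness of Label Cover, obtained by parallel repetition~\cite{Raz} from
bounded-occurrence 3SAT~\cite{Fei}. An instance is a regular bipartite graph with a map
$\pi_e:\Sigma\to\Sigma$ on each edge $e=(u,w)$. A labeling satisfies $e$ if $\pi_e$ maps the
label of $u$ to that of $w$. For a degree and an alphabet depending only on $g$, it is NP-hard
to distinguish whether some labeling satisfies all edges or every labeling satisfies less than a
$1/g^2$ fraction of them.

Let $k$ be the number of vertices. The elements are the pairs $(e,S)$ with $S\subseteq\Sigma$,
and there is one set for each vertex and label. For $e=(u,w)$, the element $(e,S)$ lies in the
sets $(u,a)$ with $\pi_e(a)\in S$ and in the sets $(w,b)$ with $b\notin S$. Every element lies
in some set, and all sizes and frequencies are bounded in terms of $g$. A labeling that
satisfies all edges gives a cover of size $k$.

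Conversely, a cover of size at most $gk$ gives each vertex $u$ a list $L_u$ of labels. The
element $(e,L_w)$ is covered, so $\pi_e(L_u)\cap L_w\ne\emptyset$. Random labels from the lists
therefore satisfy $e$ with probability at least
$1/(|L_u||L_w|)\ge4/(|L_u|+|L_w|)^2$. By regularity, the average of $|L_u|+|L_w|$ over the edges
is at most $2g$. By convexity, some labeling satisfies at least a $1/g^2$ fraction of the edges.
\end{proof}

\end{document}
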